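\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\MM{\mathbb{M}}
\def\VV{\mathbb{V}}
\def\GG{\mathscr{G}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\MH{\mathfrak{M}_H(G)}
\def\iw#1{\Lambda(#1)}
\def\cyc{\mathrm{cyc}}
\def\kk{\langle\kappa\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
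\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\setcounter{tocdepth}{1}
\numberwithin{equation}{section}

\title[The torsion conjecture after adjoining a generic radical]{The torsion conjecture for abelian varieties over arbitrary $p$-adic Lie extensions enlarged by a generic radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F$, let $p$ be an odd prime, and let $L/F$ be any finitely ramified $p$-adic Lie extension containing $\mu_{p^\infty}$. We prove that the dual Selmer group of $A$ over $L(m^{1/p^\infty})$ has the conjectured rank when the rational number $m$ is generic. In particular it is a torsion module if $A$ is ordinary at $p$. The field $L$ may be the $p$-power division field of $A$, and nothing is assumed about modularity or about the cyclotomic Selmer group. The proof varies $m$ and applies global reciprocity with coefficients in a non-commutative Iwasawa algebra. The same reciprocity law shows that the $\MH$-conjecture for totally real fields is equivalent to the vanishing of their $\mu$-invariants.
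\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A main conjecture compares a $p$-adic zeta function with a characteristic element of an Iwasawa module, and the latter exists only if the module is torsion in a suitable sense. For totally real fields the required torsion property is supplied by the hypothesis $\mu=0$. Under it Takashi Hara \cite{Hara} proved the non-commutative main conjecture when the Galois group is the product of $\Z_p$ and a finite group of exponent $p$. J\"urgen Ritter and Alfred Weiss \cite{RW} and Mahesh Kakde \cite{Kakde} then treated all Galois groups.

For abelian varieties, which are the original subject of the theory \cite{CFKSV}, even the weakest torsion property is open. Let $A$ be an abelian variety over a number field $F$ with good ordinary reduction above $p$, and let $F_\infty/F$ be a finitely ramified $p$-adic Lie extension containing the cyclotomic $\Z_p$-extension $F_\cyc$. A conjecture going back to Barry Mazur \cite{Mazur} and Michael Harris \cite{Harris} says that the dual Selmer group $X(A/F_\infty)$ is torsion over the Iwasawa algebra. The standard results start from $F_\cyc$. Yoshitaka Hachimori and Otmar Venjakob \cite{HV} deduce the conjecture for $F(\mu_{p^\infty},m^{1/p^\infty})$ from the cyclotomic case. John Coates and Susan Howson \cite{CH} deduce it for the division tower of an elliptic curve from the cyclotomic case together with the vanishing of a $\mu$-invariant. The cyclotomic case is known for elliptic curves over $\Q$ and abelian fields $F$ by Kazuya Kato \cite{Kato}, but not for general $F$.

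We show that every tower becomes one in which the conjecture holds after one radical is adjoined. We allow arbitrary reduction. The conjectured rank $\delta(A/F)$ is recalled in Section~\ref{ssc:conj}, and it is zero in the ordinary case.

\begin{thm}[$=$ Theorem~\ref{thm:main}]\label{thm:intro}
Let $p$ be an odd prime and $A$ an abelian variety over a number field $F$. Let $L/F$ be a finitely ramified $p$-adic Lie extension containing $\mu_{p^\infty}$. For every sufficiently large finite set $\cP$ of prime numbers there is a non-zero polynomial $P\in\Q[t_\ell:\ell\in\cP]$ such that $X(A/L(m^{1/p^\infty}))$ has rank $\delta(A/F)$ whenever $m=\prod_{\ell\in\cP}\ell^{e_\ell}$ with $e\in\Z^{\cP}$ and $P(e)\neq0$.
\end{thm}

\begin{cor}[see Corollary~\ref{cor:gl2}]
Let $A/F$ have good ordinary reduction above $p$. For generic $m$ as above, the dual Selmer group of $A$ over $F(A[p^\infty],m^{1/p^\infty})$ is a torsion module.
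\end{cor}

The theory of \cite{CFKSV} asks for a stronger torsion property, the $\MH$-conjecture, which was designed to allow $\mu>0$ (see also \cite{CS}). Henri Johnston and Andreas Nickel \cite{JN} removed the hypothesis $\mu=0$ from the main conjecture for one-dimensional totally real extensions with abelian Sylow $p$-subgroups. They point to the $\MH$-conjecture as the obstacle in higher dimension. Our second result says that it is no easier than $\mu=0$. For $\ell\equiv1 \bmod p$ we write $\Q^{(\ell)}$ for the totally real $\Z_p\rtimes\Z_p$-extension of $\Q$ defined in Section~\ref{ssc:towers}.

\begin{thm}[$=$ Theorem~\ref{thm:mu}]\label{thm:intromu}
Let $F$ be totally real and let $X$ denote the $\Sigma$-ramified Iwasawa module. Alternatively, let $F=\Q$ and let $X$ denote the dual Selmer group of an elliptic curve $E/\Q$ with good ordinary reduction at $p$ and irreducible $E[p]$. For all primes $\ell\equiv1\bmod p$ outside a set of density zero, the $\MH$-conjecture for $X$ over $F\Q^{(\ell)}$ holds if and only if the module $X$ over $F_\cyc$ is finitely generated over $\Z_p$.
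\end{thm}

We do not prove the torsion conjecture for $L$ itself, nor the vanishing of a cyclotomic $\mu$-invariant, and we construct no $p$-adic zeta function. The proof of Theorem~\ref{thm:intro} gives no bound for the size of $\cP$.

The idea of the proof is as follows. Let $U=\Gal(L/F)$, which we may take to be uniform, and let $D$ be the skew field of fractions of its Iwasawa algebra. We replace the radical tower by an $n$-dimensional representation $W_n(m)$ which depends polynomially on the exponents of $m$. We then choose $m$ so that the Selmer group with coefficients in $V_pA\otimes W_n(m)\otimes D$ is as small as possible. For every new prime $\ell$, all its classes must survive the infinitesimal deformation of $m$ to $m\ell^\varepsilon$. Global reciprocity expresses the obstruction as the value at $\Fr_\ell$ of a continuous $D$-valued function on a Galois group, so this function vanishes identically. Its behaviour under commutators shows that the values of Selmer cocycles are almost orthogonal to those of dual Selmer cocycles. Finally we specialise to the finite layers of $L$, where the theorem of Gerd Faltings controls all subrepresentations. A count of dimensions shows that this orthogonality leaves no room for excess rank.

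It would not be enough to treat each finite layer of $L$ separately. The number $m$ would depend on the layer, and for non-solvable $U$ a module with finite coinvariants need not be torsion \cite{BH}.

Several ingredients are borrowed. Reducing a Selmer group by auxiliary ramification is familiar from the work of Mazur and Karl Rubin \cite{MR}. The relation between augmentation filtrations and Massey products is due to Romyar Sharifi \cite{Sharifi} (see also \cite{LLSWW}). The calculation in Section~\ref{sc:rec} is of the same kind as the decomposition of a $p$-adic height into local terms \cite{Nek}. Lemma~\ref{lem:hom} is the argument of Paul Balister and Howson \cite{BH}.

Section~\ref{sc:review} recalls the conjectures and the results which we quote, and Section~\ref{sc:main} states the theorems. Section~\ref{sc:prelim} contains preliminaries and Section~\ref{sc:rec} the reciprocity law. The main theorem is proved in Sections~\ref{sc:I} and~\ref{sc:II}, and Theorem~\ref{thm:intromu} in Section~\ref{sc:mu}.

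\tableofcontents

\subsection*{Notation}
The prime $p$ is odd. We write $\kappa=\omega\kk$ for the $p$-adic cyclotomic character, where $\omega$ has order $p-1$ and $\kk$ takes values in $1+p\Z_p$. For a pro-finite group $G$ we put $\iw G=\Z_p[[G]]$ and $\Omega(G)=\F_p[[G]]$. Pontryagin duals are denoted by ${}^\vee$. The letter $\Sigma$ stands for a finite set of prime numbers which contains $p$ and all primes ramified in the fields and representations under discussion. We write $\Q_\Sigma$ for the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$, and $\GG=\GG_\Sigma$ for its Galois group. We write $G_v$ for the absolute Galois group of $\Q_v$. Cochains are continuous, and $d$ is the coboundary.

\section{Recollections upon non-commutative Iwasawa theory}\label{sc:review}

\subsection{Two torsion conjectures}\label{ssc:conj}
Let $F_\infty/F$ be a finitely ramified $p$-adic Lie extension containing $F_\cyc$. Put $G=\Gal(F_\infty/F)$ and $H=\Gal(F_\infty/F_\cyc)$. If $U$ is an open uniform subgroup of $G$, then $\iw U$ is a Noetherian domain. The rank of a finitely generated $\iw G$-module is its $\iw U$-rank divided by $(G:U)$.

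For a $p$-adic representation $V$ of a $p$-adic field, let $V^+$ be the smallest subrepresentation such that inertia acts on $V/V^+$ through a finite group. It equals $\sum_{\sigma\in I}(\sigma-1)V$ for every sufficiently small open subgroup $I$ of inertia. Hence it is compatible with direct sums, restriction and induction. For an abelian variety $A/F$ put
\[
\delta(A/F)=\sum_{v\mid p}[F_v:\Q_p]\bigl(\dim (V_pA|_{F_v})^+-\dim A\bigr).
\]
This is zero if $A$ has potentially ordinary reduction above $p$. Let $X(A/F_\infty)$ be the dual of the $p^\infty$-Selmer group of $A$ over $F_\infty$.

\begin{con}[cf.\ \cite{Mazur,Harris,Sch,CH}]\label{con:rank}
The rank of $X(A/F_\infty)$ is $\delta(A/F)$.
\end{con}

Both sides are multiplied by the degree when $F$ is replaced by a finite extension inside $F_\infty$.

A finitely generated $\iw G$-module $X$ belongs to $\MH$ if its quotient by the $p$-primary part $X(p)$ is finitely generated over $\iw H$. The \emph{$\MH$-conjecture} asserts this for $X(A/F_\infty)$ in the good ordinary case \cite{CFKSV}. For totally real $F_\infty$ it asserts this for the \emph{$\Sigma$-ramified Iwasawa module} $H^1(\Q_\Sigma/F_\infty,\Q_p/\Z_p)^\vee$.

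\subsection{Results which we quote}
Class field theory, Tate's duality theorems and the Euler characteristic formulae are used freely \cite{NSW}. We also need the following.

\smallskip\noindent\textbf{Harris' theorem} (\cite[Theorem~1.10]{Harris}; see also \cite{BLLS}). Let $U$ be uniform of dimension $u$ and put $U_k=U^{p^k}$. For a finitely generated $\iw U$-module $X$,
\[
\dim_{\Q_p}(X_{U_k}\otimes\Q_p)=p^{uk}\rank X+O(p^{(u-1)k}).
\]
Consequently, if a matrix over $\iw U[1/p]$ has rank $r$ over the skew field of fractions, the linear map defined by its image over $\Q_p[U/U_k]$ has $\Q_p$-rank $rp^{uk}+o(p^{uk})$.

\smallskip\noindent\textbf{Lazard's theory} (\cite{Lazard}; see also \cite[Chapter~7]{DDMS}). If $U$ is uniform and $[U,U]\subseteq U^{p^2}$, the graded ring of $\iw U$ for its maximal ideal is a polynomial ring over $\F_p$. So the filtration is given by a valuation. This extends to the skew field of fractions $D$ and makes $D$ a topological skew field. Also, a compact $p$-adic Lie group has finite-dimensional cohomology groups with coefficients in a finite-dimensional representation over $\Q_p$ or a finite field.

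\smallskip\noindent\textbf{The theorem of Coates and Greenberg} (\cite[Section~4]{CG}). Let $w\mid p$ be a place of $F_\infty$ and let $A_w^-$ be the quotient of $A[p^\infty]$ by the image of $V_pA^+$. The Kummer image at $w$ is the kernel of $H^1(F_{\infty,w},A[p^\infty])\to H^1(F_{\infty,w},A_w^-)$.

\smallskip
Accordingly we put
\begin{equation}\label{eq:XSigma}
X_\Sigma=\ker\Bigl(H^1(\Q_\Sigma/F_\infty,A[p^\infty])\to\prod_{w\mid p}H^1(F_{\infty,w},A^-_w)\Bigr)^\vee .
\end{equation}
This finitely generated $\iw G$-module surjects onto $X(A/F_\infty)$. For $w\nmid p$ the Sylow $p$-subgroup of the absolute Galois group of $F_{\infty,w}$ is procyclic, so $H^1(F_{\infty,w},A[p^\infty])^\vee$ is finitely generated over $\Z_p$. Since primes are finitely decomposed in $F_\cyc$, the kernel of the surjection is finitely generated over $\iw H$. In particular the two modules have the same rank.

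\begin{lem}\label{lem:faltings}
Let $B$ be an abelian variety over $\Q$. Then $V_pB$ is semisimple. On every subrepresentation $V$ of $V_pB$ complex conjugation has trace zero, and the number $\delta(V)=\dim V^+-\frac12\dim V$ satisfies $0\le\delta(V)\le\delta(B/\Q)$.
\end{lem}

\begin{proof}
By \cite{Faltings}, $V_pB$ is semisimple with commutant $\End(B)\otimes\Q_p$. So $V=eV_pB$ for an idempotent $e$ of this algebra. The space $H_1(B(\C),\C)$ is the sum of $\Lie B\otimes\C$ and its conjugate, and complex conjugation $\iota$ of $B(\C)$ interchanges the summands. Hence $\tr(f\iota\mid V_pB)=0$ and $\tr(f\mid V_pB)=2\tr(f\mid\Lie B)$ for $f\in\End(B)$, and by linearity for $f=e$. The first identity is the assertion on the trace. By the second and the Hodge--Tate decomposition, the weight of $\kappa$ occurs in $V$ with multiplicity $\frac12\dim V$. It does not occur in $V/V^+$, so $\delta(V)\geq0$. The upper bound follows by applying this to a complement of $V$.
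\end{proof}

\section{The main theorem and its application}\label{sc:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety over a number field $F$, and let $L/F$ be a finitely ramified $p$-adic Lie extension containing $\mu_{p^\infty}$. There is a finite set $\cP_0$ of prime numbers with the following property. For every finite set $\cP\supseteq\cP_0$ of prime numbers there is a non-zero $P\in\Q[t_\ell:\ell\in\cP]$ such that Conjecture~$\ref{con:rank}$ holds for $A$ and $L(m^{1/p^\infty})/F$ whenever $m=\prod_{\ell\in\cP}\ell^{e_\ell}$ with $e\in\Z^\cP$ and $P(e)\ne0$.
\end{thm}

The excluded $e$ form a proportion $O(1/T)$ of those in the box $[1,T]^{\cP}$.

\begin{cor}\label{cor:gl2}
Suppose that $A$ has potentially ordinary reduction above $p$. Let $L$ and $m$ be as in Theorem~$\ref{thm:main}$; for instance $L=F(A[p^\infty])$. Put $F_\infty=L(m^{1/p^\infty})$. Then $X(A/F_\infty)$ is torsion. If $G_0$ is an open uniform subgroup of $G=\Gal(F_\infty/F)$ and $F'_j$ is the fixed field of $G_j=G_0^{p^j}$, then
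\[
\rank A(F'_j)\le\operatorname{corank}_{\Z_p}\Sel_{p^\infty}(A/F'_j)=O\bigl([F'_j:F]^{1-1/\dim G}\bigr).
\]
\end{cor}

\begin{proof}
We have $\delta(A/F)=0$. The kernel of restriction from $\Sel_{p^\infty}(A/F'_j)$ to $F_\infty$ lies in $H^1(G_j,A(F_\infty)[p^\infty])$. This has corank at most $2\dim A\cdot\dim G$, since $G_j$ has $\dim G$ generators. Now apply Harris' theorem.
\end{proof}

\subsection{The $\MH$-conjecture}

\begin{thm}\label{thm:mu}
Consider either of the following situations.
\begin{enumerate}[\upshape(a)]
\item $F$ is totally real and $X(-)$ is the $\Sigma$-ramified Iwasawa module.
\item $F=\Q$ and $X(-)=X(E/-)$, where $E/\Q$ is an elliptic curve with good ordinary reduction at $p$ and irreducible $E[p]$.
\end{enumerate}
For all primes $\ell\equiv1\bmod p$ outside a set of density zero, $X(F\Q^{(\ell)})$ belongs to $\MH$ if and only if $X(F_\cyc)$ is finitely generated over $\Z_p$.
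\end{thm}

\begin{cor}
The $\MH$-conjecture holds for all totally real $F_\infty/F$ if and only if the $\Sigma$-ramified Iwasawa module over $F_\cyc$ has $\mu=0$ for all totally real $F$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:mu}. The other is the usual application of Nakayama's lemma over a finite extension of $F$ over which $F_\infty$ is pro-$p$.
\end{proof}

\section{Preliminaries for specialisation}\label{sc:prelim}

\subsection{Two lemmata in algebra}

\begin{lem}\label{lem:matrix}
Let $D$ be a skew field of characteristic zero and let $\Phi(t)$ be a matrix over $D[t_1,\dots,t_s]$, the variables being central.
\begin{enumerate}[\upshape(1)]
\item Given $e_0\in\Z^s$, we have $\rank\Phi(e)\ge\rank\Phi(e_0)$ for all $e\in\Z^s$ outside the zero set of a non-zero rational polynomial.
\item Suppose that $s=1$ and $\rank\Phi(e)\le\rank\Phi(0)$ for all $e\in\Z$. For each column $y$ with $\Phi(0)y=0$ there is a column $z$ with $\Phi(0)z+\Phi'(0)y=0$.
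\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to a submatrix, we may assume that $\Phi(e_0)$ is invertible. Considering terms of lowest order at $e_0$, we see that $\Phi(t)$ is injective on columns over the Noetherian domain $D[t]$. So it is invertible over the skew field of fractions, and $\Psi(t)\Phi(t)=f(t)I$ for a matrix $\Psi$ over $D[t]$ and a non-zero $f\in D[t]$. Thus $\Phi(e)$ is invertible if $f(e)\neq0$. Apply to the coefficients of $f$ a $\Q$-linear map $D\to\Q$ which does not kill them all.

(2) Suppose that $\Phi'(0)y$ is not in the image of $\Phi(0)$. Choose a basis $\Phi(0)y_1,\dots,\Phi(0)y_r$ of that image. The polynomial matrix with columns $\Phi(t)y_1,\dots,\Phi(t)y_r$ and $\Phi(t)y/t$ has rank $r+1$ at $0$. By (1) it has rank $r+1$ at some non-zero integer, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{lem:hom}
Let $G$ be a pro-$p$ group with a closed normal subgroup $\langle h\rangle\cong\Z_p$ whose quotient $U$ is uniform. Let $\mathcal O$ be $\Z_p$ or a finite field of characteristic $p$, and let $X$ be a finitely generated left $\mathcal O[[G]]$-module of rank $\rho$. There are $\rho$ homomorphisms $X\to\mathcal O[[G]]$ whose reductions $X\to\mathcal O[[U]]$ are right linearly independent over $\mathcal O[[U]]$.
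\end{lem}

\begin{proof}
The ring $\Lambda=\mathcal O[[G]]$ is a Noetherian domain. The element $Y=h-1$ satisfies $Y\Lambda=\Lambda Y$, $\Lambda/Y\Lambda=\mathcal O[[U]]$ and $\bigcap Y^j\Lambda=0$. The right module $X'=\Hom_\Lambda(X,\Lambda)$ has rank $\rho$, and $X'/X'Y$ embeds in $\Hom_\Lambda(X,\mathcal O[[U]])$. Take $\varphi_1,\dots,\varphi_r\in X'$ whose images in $X'/X'Y$ form a maximal independent family, and put $X''=X'/\sum\varphi_i\Lambda$. Then $X''/X''Y$ is torsion over $\mathcal O[[U]]$.

If $r<\rho$, there is a non-zero right linear map $f\colon X''\to\Lambda$. Let $j$ be maximal with $f(X'')\subseteq Y^j\Lambda$. Then $Y^{-j}f$ induces a non-zero map $X''/X''Y\to\mathcal O[[U]]$, which is impossible.
\end{proof}

\subsection{Selmer spaces and their cocycles}\label{ssc:cocycle}
Our coefficient ring $R$ will be $\Q_p$, or $\F((T))$ with $\F$ finite of characteristic $p$, or $\iw U[1/p]$ with $U$ uniform. A \emph{filtered representation} is a finite free right $R$-module $M$ with a continuous action of $\GG$ and a $G_p$-stable free submodule $M^+$ with free quotient. A cochain is always a multiple, by a power of $p$ or $T$, of a continuous cochain with values in a compact stable lattice. Put
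\begin{align*}
\cS(M)&=\ker\bigl(H^1(\GG,M)\to H^1(G_p,M/M^+)\bigr),\\
Z(M)&=\{c\in Z^1(\GG,M): c(G_p)\subseteq M^+\}.
\end{align*}
The natural map $Z(M)\to\cS(M)$ is surjective. The dual $M^*=\Hom_R(M,R)(1)$ is a left $R$-module, filtered by the annihilator of $M^+$.

When $R$ is a field, call $M$ \emph{regular} if for no prime $v$ does $M|_{G_v}$ have $R$ or $R(1)$ as a subquotient. This property passes to subquotients, extensions and duals. It implies $H^i(G_v,M)=0$ for all $i$ and all $v\neq p$. For regular representations we therefore have the following.
\begin{enumerate}[(R1)]
\item Neither $Z(M)$ nor $\cS(M)$ changes when $\Sigma$ is enlarged, and the kernel of $Z(M)\to\cS(M)$ is $dM^+\cong M^+$.
\item The functor $\cS$ is left exact on short exact sequences which are also exact on the $+$ parts.
\item $\dim\cS(M)-\dim\cS(M^*)=\dim M^+-\dim H^0(\mathbb R,M)$.
\end{enumerate}
Here (R3) is the formula of Greenberg and Wiles \cite[(8.7.9)]{NSW}, in the limit over the finite quotients of a lattice. The local condition at $p$ is $H^1(G_p,M^+)$, which has dimension $\dim M^+$.

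We shall often use a \emph{matrix description} of $Z(M)$. Choose a finite Galois extension of $\Q$ in $\Q_\Sigma$ over which the action is through a pro-$p$ group. The action and all cocycles factor through the Galois group $\overline\GG$ over $\Q$ of its maximal pro-$p$ extension in $\Q_\Sigma$. This group has finitely many topological generators $g_1,\dots,g_s$.

Any $y=(y_i)\in M^s$ defines a cocycle on the free pro-finite group on the $g_i$, with value $y_i$ at $g_i$. Its value at an element $w$ is $\sum_i\partial_i(w)y_i$, where the matrices $\partial_i(w)$ are the images of the Fox derivatives of $w$. It gives an element of $Z(M)$ exactly when this value is zero for all relations $w$, and lies in $M^+$ for all $w$ mapping into the image of $G_p$. Since $R$ is Noetherian, finitely many of these linear forms generate all of them. So $Z(M)$ is the kernel of a finite matrix $\Phi$. The construction commutes with continuous specialisation of the coefficients. The space $Z^1(G_v,M)$ has a similar description.

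\subsection{Generic twists}\label{ssc:generic}
Let $\Gamma=\Gal(\Q_\cyc/\Q)$. We twist by a character $\chi$ of $\Gamma$ in two situations.
\begin{enumerate}[(I)]
\item The representation to be twisted is over $\Q_p$, and $\chi=\kk^s$ with $s\in\Z_p$. ``Generic'' means that finitely many $s$ are excluded.
\item The representation to be twisted is over $\F$, and $\chi\colon\Gamma\to\F((T))^\times$ sends a generator to $1+T$. This $\chi$ is called generic.
\end{enumerate}
In both situations, if $\sigma$ has non-trivial image in $\Gamma$ and acts on a finite-dimensional space over $\Q_p$ or $\F$, then $\chi(\sigma)\sigma-1$ is invertible for generic $\chi$. In particular the condition of regularity at a given prime holds for the generic twist.

\begin{lem}\label{lem:lie}
Let $\Pi$ be a compact $p$-adic Lie group with a homomorphism to $\Gamma$ having open image, and let $V$ be a finite-dimensional representation of $\Pi$ over $\Q_p$ or $\F$. Then $H^i(\Pi,V(\chi))=0$ for $i\le2$ and generic $\chi$.
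\end{lem}

\begin{proof}
Apply the preceding observation to the finite-dimensional spaces $H^i(\ker(\Pi\to\Gamma),V)$ and use the Hochschild--Serre spectral sequence.
\end{proof}

\begin{lem}[control]\label{lem:control}
Let $F_\infty/F$ and $X_\Sigma$ be as in \eqref{eq:XSigma}, and let $W$ be a finite-dimensional $\Q_p$-representation of $G$. For generic $\chi$ there is an isomorphism, natural in $W$,
\[
\Hom_{\iw G}(X_\Sigma,W(\chi))\cong\cS\bigl(\Ind_F^\Q(V_pA\otimes W)(\chi)\bigr).
\]
The filtration on the right is induced by the spaces $V_pA^+\otimes W$. The same holds in situation \textup{(II)}, with a filtered representation over $\F$ in place of both $A[p^\infty]$ and $V_pA$.
\end{lem}

\begin{proof}
Put $V=V_pA$. Taking rational Tate modules in \eqref{eq:XSigma} identifies $\Hom(X_\Sigma,\Q_p)$ with the kernel of
\[
H^1(\Q_\Sigma/F_\infty,V)\to\prod_{w\mid p}H^1(F_{\infty,w},V/V^+).
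\]
In situation (II) the analogous identification holds coefficient by coefficient in $T$. Tensor with $W(\chi)$ and take $G$-invariants. Apply Lemma~\ref{lem:lie} to $G$ and to its decomposition groups above $p$. By inflation and restriction, for generic $\chi$ the global $H^1$ over $F$ maps isomorphically to the $G$-invariants, and the local restriction maps are injective. Shapiro's lemma finishes the proof.
\end{proof}

\section{A reciprocity law for auxiliary primes}\label{sc:rec}

We treat two cases together. In each, $\ell$ is a prime outside $\Sigma$, and $a_\ell$ is a cocycle of $\GG_{\Sigma\cup\{\ell\}}$ for a character $\eta$.
\begin{enumerate}[\bfseries {Case} I.]
\item $R=\iw U[1/p]$, where $U$ is uniform and $[U,U]\subseteq U^{p^2}$. We take $\eta=\kappa$, and $a_\ell$ is a Kummer cocycle of $\ell$ with values in $\Z_p(1)$.
\item $R=\F((T))$ and $\ell\equiv1\bmod p$. We take $\eta=1$, and $a_\ell$ is a character of conductor $\ell$ with values in $\F_p$.
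\end{enumerate}
Let $D$ be the topological skew field of fractions of $R$. Let $M$ be a filtered representation of $\GG=\GG_\Sigma$ and put $M^\dagger=M(\eta)^*$. Evaluation is a pairing $M\times M^\dagger\to R(\kappa\eta^{-1})$ with $\langle yr,r'y'\rangle=r'\langle y,y'\rangle r$. Let $\cU\subseteq\GG$ be the open set of $\sigma$ such that $\sigma-1$ is invertible on $D\otimes_RM^\dagger$.

\begin{defn}
A cocycle $c\in Z(M)$ is \emph{$\ell$-liftable} if there are a non-zero $r\in R$ and a cochain $u\colon\GG_{\Sigma\cup\{\ell\}}\to M(\eta)$ with $u(G_p)\subseteq M^+$ and $du=-a_\ell\cup cr$.
\end{defn}

Let $c\in Z(M)$ and $c'\in Z(M^\dagger)$. Assume that $c'|_{G_v}=dy_v$ with $y_v\in M^\dagger$ for each $v\in\Sigma\setminus\{p\}$. Note that $c\cup c'$ vanishes on $G_p$. If $b$ is a cochain of $\GG$ with $db=c\cup c'$, we obtain local cocycles
\[
b_p=b|_{G_p},\qquad b_v=b|_{G_v}+c\cup y_v\quad(v\in\Sigma\setminus\{p\}).
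\]
Call $b$ \emph{normalised} if $\inv_v(a_\ell\cup b_v)=0$ for all $v\in\Sigma$ and all $\ell$.

\begin{lem}\label{lem:b}
A normalised $b$ exists.
\end{lem}

\begin{proof}
In Case I, the group $H^2(\GG,\Z_p)$ is finite by the Kronecker--Weber theorem and the Euler characteristic formula. Since $\iw U$ is a product of copies of $\Z_p$, some $b$ exists. The $b_v$ are homomorphisms to a torsion-free group, so they are unramified for $v\neq p$. Subtracting from $b$ a homomorphism which factors through $\Gamma$, we make $b_p$ unramified too. As $\ell$ is a unit at every $v\in\Sigma$, this $b$ is normalised.

In Case II, the class of $c\cup c'$ is trivial at all $v\in\Sigma$. The map $H^2(\GG,\mu_p)\to\bigoplus_{v\in\Sigma}H^2(G_v,\mu_p)$ is injective, so some $b$ exists. The class of $b_v$ lies in $\Q_v^\times\otimes R$. Subtracting from $b$ a combination of the Kummer cocycles of the primes in $\Sigma$, we give all these classes valuation zero. As $a_\ell$ is unramified at every $v\in\Sigma$, this $b$ is normalised.
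\end{proof}

Define a continuous function $\beta\colon\cU\to D$ by
\begin{equation}\label{eq:beta}
\beta(\sigma)=b(\sigma)+\langle c(\sigma),\sigma(\sigma-1)^{-1}c'(\sigma)\rangle .
\end{equation}

\begin{prop}[reciprocity law]\label{prop:rec}
Let $b$ be normalised. If $c$ is $\ell$-liftable, then $\beta(\Fr_\ell)=0$ for every Frobenius element $\Fr_\ell$ above $\ell$ which lies in $\cU$.
\end{prop}

\begin{proof}
Replacing $(c,c',b)$ by $(cr,r'c',r'br)$ with non-zero $r,r'\in R$ replaces $\beta$ by $r'\beta r$. So we may assume that $du=-a_\ell\cup c$, and that $y_\ell=(\Fr_\ell-1)^{-1}c'(\Fr_\ell)$ lies in $M^\dagger$. Then $c'|_{G_\ell}=dy_\ell$. The cocycle $b_\ell=b|_{G_\ell}+c\cup y_\ell$ is an unramified homomorphism with $b_\ell(\Fr_\ell)=\beta(\Fr_\ell)$.

The cochain $z=u\cup c'-a_\ell\cup b$ is a $2$-cocycle of $\GG_{\Sigma\cup\{\ell\}}$ with values in $R(1)$. On $G_p$ we have $u\cup c'=0$. On $G_v$ with $v\ne p$ we have
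\[
u\cup c'=du\cup y_v-d(u\cup y_v)=-a_\ell\cup c\cup y_v-d(u\cup y_v).
\]
So $z$ is cohomologous to $-a_\ell\cup b_v$ at every $v\in\Sigma\cup\{\ell\}$. The local invariants of $z$ have sum zero, and therefore $\inv_\ell(a_\ell\cup b_\ell)=0$. By local class field theory this invariant is $b_\ell(\Fr_\ell)$ times a unit of $\Z_p$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $N$ be a closed normal subgroup of $\GG$ acting trivially on $M$ and $\mu_{p^\infty}$. Then $b$ is a homomorphism on the closed commutator subgroup $[N,N]$, and
\[
\beta(\tau\sigma)=\beta(\sigma)+b(\tau)\qquad(\tau\in[N,N],\ \sigma\in\cU).
\]
For $\tau_1,\tau_2\in N$ we have $b([\tau_1,\tau_2])=\langle c(\tau_2),c'(\tau_1)\rangle-\langle c(\tau_1),c'(\tau_2)\rangle$.
\end{lem}

\begin{proof}
For $\tau\in N$ the equation $db=c\cup c'$ reads $b(\tau\sigma)=b(\tau)+b(\sigma)-\langle c(\tau),c'(\sigma)\rangle$. Both $c$ and $c'$ are homomorphisms on $N$, so they vanish on $[N,N]$. This gives the first two assertions. For the last, use $\tau_1\tau_2=[\tau_1,\tau_2]\tau_2\tau_1$.
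\end{proof}

\section{Proof of the main theorem I ---variation of the radicand---}\label{sc:I}

\subsection{The representations}
Enlarging $F$ inside $L$, we assume that $U=\Gal(L/F)$ is uniform and $[U,U]\subseteq U^{p^2}$. Put $R=\iw U[1/p]$ and $\delta=\delta(A/F)$. Let $F_k$ be the fixed field of $U_k=U^{p^k}$ and put $q_k=[F_k:F]$. Let the Galois group of $F$ act on $R$ by left multiplication, and put
\[
\VV=\Ind_F^\Q(V_pA\otimes R),\qquad V_k=\VV\otimes_R\Q_p[U/U_k].
\]
The spaces $V_pA^+\otimes R$ make $\VV$ a filtered representation. The space $V_k$ is the rational Tate module of the Weil restriction of $A$ from $F_k$ to $\Q$. Its filtration is the one of Section~\ref{ssc:conj}, and $\delta(V_k)=q_k\delta$.

Let $K$ be the Galois closure of $L(A[p^\infty])$ over $\Q$. It is a finitely ramified $p$-adic Lie extension. Fix a prime $\ell_0$ unramified in $K$, and call a positive rational number $m=\prod\ell^{e_\ell}$ \emph{admissible} if $e_{\ell_0}\ne0$. Fix a Kummer cocycle $a_\ell$ for each prime $\ell$ and put $a_m=\sum e_\ell a_\ell$. For $j\geq0$ let $W_j(m)$ be $\Q_p[x]/(x^j)$ with the action
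\begin{equation}\label{eq:W}
(\sigma f)(x)=\exp(a_m(\sigma)x)\,f(\kappa(\sigma)x).
\end{equation}
Then $x^iW_j(m)\cong W_{j-i}(m)(\kappa^i)$. A representation of the form $V\otimes W_j(m)$, and any twist of it, is filtered by $V^+\otimes W_j(m)$.

\subsection{Choice of the twist and of the length}
We fix $\chi=\kk^s$ so that the following hold for all $k$, all subrepresentations $V$ of $V_k$, all admissible $m$, all $i,i'\in\Z$ and all $j\geq0$.
\begin{enumerate}[$(\chi\text{-}1)$]
\item $V_k(\chi\kappa^i)$ is regular.
\item $V_k(\chi\kappa^i)$ and $V_k(\chi\kappa^{i'})^*$ have no common constituent.
\item $H^1(K(m^{1/p^\infty})/\Q,-)$ vanishes on $V_k(\chi\kappa^i)$ and on its dual.
\item $\dim\cS(V(\chi\kappa^i)\otimes W_j(m))$ depends on $i$ only modulo $p-1$.
\item Lemma~\ref{lem:control} holds for $F_\infty=L(m^{1/p^\infty})$ and $W=W_j(m)\otimes\Q_p[U/U_k]$, for every $\Sigma$.
\end{enumerate}
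Each $V_k$ has finitely many subrepresentations up to isomorphism, and isomorphisms respect the filtrations. So there are countably many conditions, and it is enough that each excludes countably many $s$. For $(\chi\text{-}1)$, $(\chi\text{-}3)$ and $(\chi\text{-}5)$ see Section~\ref{ssc:generic}. For $(\chi\text{-}2)$ compare the eigenvalues of one element with non-trivial image in $\Gamma$. For $(\chi\text{-}4)$ apply the matrix description to the twist by the universal character $\Gamma\to\iw\Gamma^\times$. A non-zero minor has finitely many zeros, so by (R1) the dimension is constant for $s$ outside a countable set. It remains to note that $\kappa^{p-1}=\kk^{p-1}$.

By (R1) and the matrix description for $\VV$, there is a constant $C$ such that
\begin{equation}\label{eq:C}
\sum_{i=0}^{p-2}\dim\cS(V_k(\chi\kappa^i)^*)\le Cq_k\qquad\text{for all }k .
\end{equation}
This does not involve $m$. Fix a positive multiple $n$ of $p-1$ with $n>C$, and put
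\[
\MM_m=\VV(\chi)\otimes W_n(m),\qquad M_{m,k}=V_k(\chi)\otimes W_n(m).
\]

\begin{lem}\label{lem:approx}
Let $m$ be admissible.
\begin{enumerate}[\upshape(1)]
\item The $R$-rank $f(m)$ of $Z(\MM_m)$ is independent of $\Sigma$.
\item The images of $Z(\MM_m)$ in $\cS(M_{m,k})$ and of $Z(\MM_m^*)$ in $\cS(M_{m,k}^*)$ have codimension $o(q_k)$.
\item For $v\ne p$ the module $H^1(G_v,\MM_m^*)$ is $R$-torsion. For $\ell\notin\Sigma$ the operator $\Fr_\ell-1$ is invertible on $D\otimes_R\MM_m^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z(\MM_m)=\ker\Phi$. Then $Z(M_{m,k})$ is the kernel of the specialisation of $\Phi$, so it has dimension $f(m)q_k+o(q_k)$ by Harris' theorem. With (R1) this gives (1). A matrix whose columns generate $\ker\Phi$ has rank $f(m)$, so its specialisation has rank $f(m)q_k+o(q_k)$. This gives (2) for $\MM_m$. The argument for $\MM_m^*$ is the same. Its specialisation is identified with $M_{m,k}^*$ by taking the coefficient of $1$ in $\Q_p[U/U_k]$.

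For (3), regularity shows that $Z^1(G_v,M_{m,k}^*)$ equals the space of coboundaries for every $k$. By Harris' theorem the cocycles and coboundaries with values in $\MM_m^*$ have the same rank. Similarly $\Fr_\ell-1$ has full rank, because it is invertible on every $M_{m,k}^*$.
\end{proof}

\subsection{Minimal radicands}
Call an admissible $m$ \emph{minimal} if $f(m)\le f(m')$ for all admissible $m'$. Choose a minimal $m_0$, and let $\cP_0$ be the set of primes which occur in it.

Let $\cP\supseteq\cP_0$ be finite and take $\Sigma\supseteq\cP$. We make the matrix description uniform in $m$. Replace $a_m$ in \eqref{eq:W} by $\sum_{\ell\in\cP}t_\ell a_\ell$. The matrices of the action then have entries in $R[t_\ell:\ell\in\cP]$, of degree less than $n$ and with bounded denominators. So do the Fox derivatives, by continuity. This polynomial ring is Noetherian, and one group $\overline\GG$ serves for all values of the variables. Hence there is a polynomial matrix $\Phi(t)$ with
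\[
Z(\MM_m)=\ker\Phi(e)\qquad\text{for }m=\prod_{\ell\in\cP}\ell^{e_\ell}.
\]
By Lemma~\ref{lem:matrix} (1) we have $f(m)\le f(m_0)$ outside the zero set of a non-zero rational polynomial. Let $P$ be its product with $t_{\ell_0}$. Then $m$ is minimal whenever $P(e)\neq0$. So it suffices to prove Conjecture~\ref{con:rank} for $L(m^{1/p^\infty})$ when $m$ is minimal.

From now on we fix a minimal $m$ and drop it from the notation. Let $N=\Gal(\Q_\Sigma/K(m^{1/p^\infty}))$.

\begin{prop}\label{prop:sym}
For all $c\in Z(\MM)$, $c'\in Z(\MM^*)$ and $\tau_1,\tau_2\in N$,
\begin{equation}\label{eq:sym}
\langle xc(\tau_1),c'(\tau_2)\rangle=\langle xc(\tau_2),c'(\tau_1)\rangle .
\end{equation}
\end{prop}

\begin{proof}
Multiplication by $x$ is an equivariant map $\MM\to\MM(-1)$, so $xc\in Z(\MM(-1))$. We claim that $xc$ is $\ell$-liftable for every $\ell\notin\Sigma$.

Let $\Phi(t)$ be the matrix for the family $m\ell^t$ and the group $\GG_{\Sigma\cup\{\ell\}}$. By minimality and Lemma~\ref{lem:approx} (1), its rank at any integer is at most its rank at $0$. Apply Lemma~\ref{lem:matrix} (2) to the column which represents $c$, and clear denominators by a non-zero $r\in R$. We obtain a solution of $\Phi(\varepsilon)y=0$ over $R[\varepsilon]/(\varepsilon^2)$. It is a cocycle $cr+\varepsilon u$ for the action $(1+\varepsilon a_\ell(\sigma)x)\sigma$, with $u(G_p)\subseteq\MM^+$. The coefficient of $\varepsilon$ in the cocycle identity is
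\[
u(\sigma\tau)=u(\sigma)+\sigma u(\tau)+a_\ell(\sigma)\,x\,\sigma c(\tau)r .
\]
This says $du=-a_\ell\cup xcr$, which proves the claim.

Since $R$ is a domain, we may replace $c'$ by a non-zero left multiple. By Lemma~\ref{lem:approx} (3) we may thus assume that $c'$ is a coboundary at each $v\in\Sigma\setminus\{p\}$. Now apply Case I of Section~\ref{sc:rec} to $xc$ and $c'$, with $M=\MM(-1)$ and $M^\dagger=\MM^*$. The set $\cU$ contains all Frobenius elements, and $\beta$ vanishes at each of them by Proposition~\ref{prop:rec}. They are dense by Chebotarev's theorem, so $\beta=0$ on $\cU$. By Lemma~\ref{lem:comm}, $b$ vanishes on $[N,N]$. This is \eqref{eq:sym}.
\end{proof}

\section{Proof of the main theorem II ---counting in finite layers---}\label{sc:II}

Put $F_\infty=L(m^{1/p^\infty})$ and $G=\Gal(F_\infty/F)$. As $m$ is admissible, $G$ is an extension of $U$ by $\Z_p$. Let $\rho$ be the rank of $X_\Sigma$, which is an integer. We estimate from both sides the number
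\[
\epsilon_k=\dim\operatorname{Im}\bigl(\cS(M_k)\to\cS(M_k/x^{p-1}M_k)\bigr).
\]

\subsection{The lower estimate}

\begin{prop}\label{prop:lower}
$\epsilon_k\ge(p-1)\rho\,q_k-o(q_k)$.
\end{prop}

\begin{proof}
Take $\varphi_1,\dots,\varphi_\rho\colon X_\Sigma\to\iw G$ as in Lemma~\ref{lem:hom}, with reductions $\bar\varphi_j\colon X_\Sigma\to\iw U$. For $0\le i\le p-2$ and $r_1,\dots,r_\rho\in\Q_p[U/U_k]$ consider the $\iw G$-homomorphism
\[
X_\Sigma\to (W_n\otimes\Q_p[U/U_k])(\chi),\qquad\xi\mapsto\sum_j\varphi_j(\xi)\cdot(x^i\otimes r_j).
\]
Its values are divisible by $x^i$. The coefficient of $x^i$ is $\sum_j\theta_i(\bar\varphi_j(\xi))r_j$, where $\theta_i$ is the automorphism of $\iw U$ given by $g\mapsto\chi\kappa^i(g)g$.

Let $\xi$ run through a finite set of generators. The matrix $(\theta_i\bar\varphi_j(\xi))_{\xi,j}$ has rank $\rho$. By Harris' theorem these leading coefficients fill a space of dimension $\rho q_k+o(q_k)$. Sum over $i$ and apply $(\chi\text{-}5)$ to $W_n$ and $W_{p-1}$.
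\end{proof}

\subsection{The upper estimate}

\begin{prop}\label{prop:upper}
$\epsilon_k\le(p-1)(\delta+C/n)\,q_k+o(q_k)$.
\end{prop}

\begin{proof}
Let $\cS_0\subseteq\cS(M_k)$ and $\cS_0'\subseteq\cS(M_k^*)$ be the images of $Z(\MM)$ and $Z(\MM^*)$. They have codimension $o(q_k)$ by Lemma~\ref{lem:approx} (2). Their elements restrict to homomorphisms on $N$ which satisfy \eqref{eq:sym}. By $(\chi\text{-}3)$ and the semisimplicity of $V_k$,
\begin{equation}\label{eq:inj}
H^1(\GG,M)\to\Hom(N,M)\quad\text{is injective}
\end{equation}
for every subquotient $M$ of $M_k$ or $M_k^*$.

\medskip\noindent\textbf{Step 1.} Orthogonality.

Let $c\in\cS_0$ and $c'\in\cS_0'$. The span of the pairs $(c(\tau),c'(\tau))$ with $\tau\in N$ is a subrepresentation of $M_k\oplus M_k^*$. By $(\chi\text{-}2)$ it is the direct sum of its two projections. By \eqref{eq:sym} the bilinear form
\[
((y_1,y_1'),(y_2,y_2'))\mapsto\langle xy_1,y_2'\rangle-\langle xy_2,y_1'\rangle
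\]
vanishes on it. Taking $y_1'=0$ and $y_2=0$, we find that $xc(N)$ is orthogonal to $c'(N)$. Let $J\subseteq M_k$ be the subrepresentation spanned by all $c(N)$ with $c\in\cS_0$. We have shown that
\begin{equation}\label{eq:orth}
\langle xJ,c'(N)\rangle=0\qquad\text{for all }c'\in\cS_0'.
\end{equation}

\medskip\noindent\textbf{Step 2.} The shape of $J$.

A suitable element of inertia at $\ell_0$ acts on $M_k$ by $\exp(ax)$ with $a\neq0$. So $J$ is stable under $x$, and hence under every $\exp(-a_m(\sigma)x)\sigma$. For this modified action $M_k$ is the direct sum of the $V_k(\chi\kappa^i)x^i$. These summands have no common constituents, because $V_k$ is pure. Therefore
\[
J=\bigoplus_{i=0}^{n-1}J_ix^i
\]
with subrepresentations $J_0\subseteq J_1\subseteq\cdots$ of $V_k$. Put $V=J_{p-2}$ and choose a complement $\tilde V$ in $V_k$. Then $M_k=M\oplus\tilde M$ as filtered representations, where $M=V(\chi)\otimes W_n$ and $\tilde M=\tilde V(\chi)\otimes W_n$. By construction
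\begin{equation}\label{eq:J}
x^{p-2}M\subseteq J\subseteq M\oplus x^{p-1}\tilde M .
\end{equation}

\medskip\noindent\textbf{Step 3.} The space $\cS(M)$ is large.

For a non-negative multiple $j$ of $p-1$ put $h(j)=\dim\cS(V(\chi)\otimes W_j)$. For $j>0$ let $\epsilon(j)$ be the dimension of the image of this space in $\cS(V(\chi)\otimes W_{p-1})$. By (R2) and $(\chi\text{-}4)$ we have $\epsilon(j)=h(j)-h(j-p+1)$. By its definition $\epsilon(j)$ does not increase with $j$. Hence $h(n)\ge n\epsilon(n)/(p-1)$.

By \eqref{eq:inj} and the right-hand inclusion in \eqref{eq:J}, the space $\cS_0$ maps to zero in $\cS(\tilde M/x^{p-1}\tilde M)$. Thus $\epsilon_k\le\epsilon(n)+\operatorname{codim}\cS_0$, and
\begin{equation}\label{eq:large}
\dim\cS(M)\ge\frac n{p-1}\,\epsilon_k-o(q_k).
\end{equation}

\medskip\noindent\textbf{Step 4.} The space $\cS(M^*)$ is small.

By \eqref{eq:orth} and the left-hand inclusion in \eqref{eq:J}, $c'(N)$ annihilates $x^{p-1}M$ for $c'\in\cS_0'$. By \eqref{eq:inj}, $\cS_0'$ therefore maps to zero in $\cS((x^{p-1}M)^*)$. By (R2), its projection to $\cS(M^*)$ lies in $\cS((M/x^{p-1}M)^*)$. The latter has dimension at most $Cq_k$ by (R2) and \eqref{eq:C}. So $\dim\cS(M^*)\le Cq_k+o(q_k)$.

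Finally (R3) and Lemma~\ref{lem:faltings} give
\[
\dim\cS(M)=\dim\cS(M^*)+n\delta(V)\le Cq_k+n\delta q_k+o(q_k).
\]
Comparison with \eqref{eq:large} proves the proposition.
\end{proof}

\subsection{End of the proof}
Let $k\to\infty$ in Propositions~\ref{prop:lower} and~\ref{prop:upper}. We get $\rho\le\delta+C/n<\delta+1$. Both $\rho$ and $\delta$ are integers, so $\rho\le\delta$.

The opposite inequality is well known, and we recall the reason. Let $G_0$ be an open normal uniform subgroup of $G$ and put $G_j=G_0^{p^j}$. Choose $s$ afresh, so that Lemma~\ref{lem:control} holds for all $W=\Q_p[G/G_j]$ and the representations on its right-hand side are regular. By (R3),
\[
\dim\Hom_{\iw G}(X_\Sigma,\Q_p[G/G_j](\chi))\ge(G:G_j)\,\delta .
\]
The left-hand side is the dimension of $X_\Sigma(\chi^{-1})_{G_j}\otimes\Q_p$. So Harris' theorem gives $\rho\ge\delta$. This completes the proof of Theorem~\ref{thm:main}.\qed

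\section{The $\MH$-conjecture and the $\mu$-invariant}\label{sc:mu}

\subsection{Totally real radical towers}\label{ssc:towers}
Let $\ell\equiv1\bmod p$. The $\omega$-component of the $p$-class group of $\Q(\mu_p)$ is trivial \cite[Proposition~6.16]{Wash}. So the $\omega$-component of $\Z[\mu_p,1/\ell]^\times\otimes\Z_p$ contains an element whose valuations above $\ell$ are $p$-adic units. It is unique up to $\mu_p$ and exponents in $\Z_p^\times$. By Kummer theory it gives a cocycle $a$ of $\GG_{\{p,\ell\}}$ with values in $\Z_p(\kk)$ which maps inertia at $\ell$ onto $\Z_p$. Let $\Q^{(\ell)}$ be the field cut out by
\[
\sigma\mapsto\begin{pmatrix}\kk(\sigma)&a(\sigma)\\0&1\end{pmatrix}.
\]
Its Galois group is the pro-$p$ group $\Z_p\rtimes\Gamma$, so it is totally real. The Frattini quotient has order $p^2$. By the Kronecker--Weber theorem $\Q^{(\ell)}$ therefore contains the field of degree $p$ and conductor $\ell$.

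\subsection{Torsion modulo $p$}

\begin{prop}\label{prop:modp}
Let $V$ be an absolutely irreducible representation of $\GG=\GG_\Sigma$ over $\F$, with a $G_p$-stable subspace $V^+$ such that $\dim V^+\le\dim H^0(\mathbb R,V)$. For all $\ell\equiv1\bmod p$ outside a set of density zero, the module $X_{\Sigma\cup\{\ell\}}$ attached to $V$ and $\Q^{(\ell)}$ as in \eqref{eq:XSigma} is torsion over $\F[[\Gal(\Q^{(\ell)}/\Q)]]$.
\end{prop}

\begin{proof}
We work in situation (II), with $R=\F((T))$ and $M=V(\chi)$. This representation is regular. Choose $c_1,\dots,c_r\in Z(M)$ and $c_1',\dots,c'_{r'}\in Z(M^*)$ representing bases of $\cS(M)$ and $\cS(M^*)$. By (R3) we have $r\le r'$. Lemma~\ref{lem:b} and \eqref{eq:beta} attach to the pairs $(c_i,c'_j)$ functions $b=(b_{ij})$ and $\beta=(\beta_{ij})$ with values in $r\times r'$ matrices.

Suppose that $X_{\Sigma\cup\{\ell\}}$ is not torsion. Let $W$ be the extension of $\F$ by $\F$ defined by $a_\ell$. By Lemma~\ref{lem:hom} there is a homomorphism $X_{\Sigma\cup\{\ell\}}\to W(\chi)$ with non-zero projection to the quotient $R(\chi)$. By Lemma~\ref{lem:control} and (R1), some non-trivial combination $\sum\lambda_ic_i$ is then $\ell$-liftable. The cochains $\sum_i\lambda_ib_{ij}$ are normalised, so Proposition~\ref{prop:rec} shows that $\rank\beta(\Fr_\ell)<r$. Thus the whole Frobenius class of $\ell$ lies in the closed set
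\[
\mathfrak B=\GG\setminus\{\sigma\in\cU:\rank\beta(\sigma)=r\}.
\]
By Chebotarev's theorem it suffices to show that $\mathfrak B$ has Haar measure zero. We may assume $r>0$. The complement of $\cU$ lies in the kernel of $\GG\to\Gamma$, which has measure zero.

Let $N$ be the kernel of the action on $V$ and $\mu_{p^\infty}$, and let $\mathfrak Z$ be the compact group $b([N,N])$. By Lemma~\ref{lem:comm} and Fubini's theorem, it suffices to prove the following: for each matrix $\beta_0$, the matrix $\beta_0+z$ has rank $r$ for almost all $z\in\mathfrak Z$.

The representations $M$ and $M^*$ are absolutely irreducible and non-isomorphic. By Lemma~\ref{lem:lie}, restriction to $N$ is injective on their first cohomology groups. Hence the vectors $((c_i(\tau))_i,(c_j'(\tau))_j)$ with $\tau\in N$ span $M^r\oplus(M^*)^{r'}$ over $R$. By the commutator formula in Lemma~\ref{lem:comm}, $\mathfrak Z$ contains an $R$-basis $z_1,\dots,z_{rr'}$ of the space of matrices.

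Choose $g\in\GG$ acting trivially on $V$ and $\mu_p$ with $\chi(g)\ne1$. Replacing $\tau$ by $(g\tau g^{-1})(g^{-1}\tau g)$ multiplies all $c_i(\tau)$ and all $c_j'(\tau)$ by the same scalar $\chi(g)+\chi(g)^{-1}$. So $\mathfrak Z$ is a module over the infinite compact ring
\[
R_0=\F_p[[\chi(g)+\chi(g)^{-1}-2]]\subseteq R .
\]
On each coset of $\bigoplus_iR_0z_i$, a fixed $r\times r$ minor is a non-zero polynomial in the coordinates. Its zero set has measure zero, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mu}}
Put $F_\infty=F\Q^{(\ell)}$, and now write $\Gamma$ for $\Gal(F_\cyc/F)$. Let $h$ generate $H\cong\Z_p$ and put $Y=h-1$. In case (a) put $\cA=\Q_p/\Z_p$ and $\cA^-=0$. In case (b) put $\cA=E[p^\infty]$ and let $\cA^-$ be its \'etale quotient at $p$.

For $F'=F_\cyc$ or $F_\infty$, let $\tilde H^i(F')$ be the cohomology of the mapping fibre of the restriction map from the cochains of $\Gal(\Q_\Sigma/F')$ with values in $\cA$ to the semi-local cochains above $p$ with values in $\cA^-$. Put $\tilde X=\tilde H^1(F_\infty)^\vee$. As after \eqref{eq:XSigma}, $\tilde X$ differs from $X(F_\infty)$ by modules finitely generated over $\iw H$. Likewise $\tilde H^1(F_\cyc)^\vee$ differs from $X(F_\cyc)$ by modules finitely generated over $\Z_p$. Enlarging $\Sigma$ makes changes of the same kind. So it is enough to prove the theorem for these modules.

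Apply Proposition~\ref{prop:modp} to $E[p]$ in case (b). This representation is odd and irreducible, hence absolutely irreducible. In case (a), apply it with $V^+=V$ to the absolutely irreducible constituents $V$ of $\Ind_F^\Q\F$, for $\F$ large. Complex conjugation acts trivially on them. We conclude that, for $\ell$ outside a set of density zero, $\tilde X/p\tilde X$ is $\Omega(G)$-torsion. Fix such an $\ell$.

Finite free resolutions give the formulae
\begin{align}
\rank_{\iw G}\tilde X&=\rank_{\Omega(G)}\tilde X/p\tilde X-\rank_{\Omega(G)}\tilde X[p],\label{eq:e1}\\
\rank_{\Omega(G)}B&=\rank_{\Omega(\Gamma)}B/YB-\rank_{\Omega(\Gamma)}B[Y]\label{eq:e2}
\end{align}
for finitely generated $\Omega(G)$-modules $B$. By \eqref{eq:e1}, $\tilde X[p]$ is torsion. So $X_0=\tilde X(p)$ is a successive extension of torsion $\Omega(G)$-modules, and \eqref{eq:e2} gives
\begin{equation}\label{eq:mu}
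\mu(X_0/YX_0)=\mu(X_0[Y]).
\end{equation}

Since $H$ has cohomological dimension one, the Hochschild--Serre spectral sequence gives two facts. First, $\tilde X/Y\tilde X$ differs from $\tilde H^1(F_\cyc)^\vee$ by a finitely generated $\Z_p$-module. Secondly, $\tilde X[Y]$ is a quotient of $\tilde H^2(F_\cyc)^\vee$ as a $\Z_p$-module. If $X(F_\cyc)$ is finitely generated over $\Z_p$, the first fact and Nakayama's lemma show that $\tilde X$ is finitely generated over $\iw H$.

Conversely, suppose that $\tilde X/X_0$ is finitely generated over $\iw H$. By the first fact $\tilde H^1(F_\cyc)$ is $\iw\Gamma$-cotorsion. The corank of $\cA^-$ equals that of the minus part of $\cA$ for complex conjugation. So the global and local Euler characteristics cancel \cite[Sections~3 and~4]{Greenberg}, and $\tilde H^2(F_\cyc)$ is cotorsion too. It is also divisible, because the global group has cohomological $p$-dimension at most two and the local groups over $F_\cyc$ at most one. Its dual is therefore finitely generated over $\Z_p$.

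By the second fact $X_0[Y]$ is finite, and by \eqref{eq:mu} so is $X_0/YX_0$. Thus $\tilde X/Y\tilde X$ is finitely generated over $\Z_p$, and hence so is $X(F_\cyc)$.\qed

\begin{thebibliography}{LLSWW}

\bibitem[BH]{BH} P.~N. Balister and S. Howson, \emph{Note on Nakayama's lemma for compact $\Lambda$-modules}, Asian J. Math. \textbf{1} (1997).

\bibitem[BLLS]{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem[CFKSV]{CFKSV} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES \textbf{101} (2005).

\bibitem[CG]{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996).

\bibitem[CH]{CH} J. Coates and S. Howson, \emph{Euler characteristics and elliptic curves II}, J. Math. Soc. Japan \textbf{53} (2001).

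\bibitem[CS]{CS} J. Coates and R. Sujatha, \emph{On the $\MH$-conjecture}, in: Non-abelian fundamental groups and Iwasawa theory, London Math. Soc. Lecture Note Ser. \textbf{393} (2012).

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem[Fa]{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[Gr]{Greenberg} R. Greenberg, \emph{Iwasawa theory for $p$-adic representations}, Adv. Stud. Pure Math. \textbf{17} (1989).

\bibitem[HV]{HV} Y. Hachimori and O. Venjakob, \emph{Completely faithful Selmer groups over Kummer extensions}, Doc. Math., Extra Volume Kato (2003).

\bibitem[Hara]{Hara} T. Hara, \emph{Inductive construction of the $p$-adic zeta functions for non-commutative $p$-extensions of totally real fields with exponent $p$}, arXiv preprint (2009); Duke Math. J. \textbf{158} (2011).

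\bibitem[Harr]{Harris} M. Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979); correction, ibid. \textbf{121} (2000).

\bibitem[JN]{JN} H. Johnston and A. Nickel, \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[Kak]{Kakde} M. Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. \textbf{193} (2013).

\bibitem[Kat]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[LLSWW]{LLSWW} Y.~H.~J. Lam, Y. Liu, R. Sharifi, P. Wake and J. Wang, \emph{Generalized Bockstein maps and Massey products}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[La]{Lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

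\bibitem[Ma]{Mazur} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010).

\bibitem[Ne]{Nek} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[RW]{RW} J. Ritter and A. Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Sc]{Sch} P. Schneider, \emph{$p$-adic height pairings II}, Invent. Math. \textbf{79} (1985).

\bibitem[Sh]{Sharifi} R. Sharifi, \emph{Massey products and ideal class groups}, J. Reine Angew. Math. \textbf{603} (2007).

\bibitem[Wa]{Wash} L. Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

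\end{thebibliography}
\end{document}
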